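\documentclass[11pt]{article}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\LL}{\mathbb L}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cN}{\mathcal N}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\eps}{\varepsilon}
\newcommand{\dir}{\mathrm D}
\newcommand{\neu}{\mathrm N}
\newcommand{\dd}{\,\mathrm d}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dv}{div}

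\title{Anderson Hamiltonians with singular potentials\\ by elementary means}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give short proofs of the main theorems of Matsuda and van Zuijlen on Anderson
Hamiltonians with singular potentials: the construction on bounded domains with
Dirichlet and Neumann boundary conditions, and the existence and the tails of the
integrated density of states. One additional integration by parts produces an
elliptic form with bounded coefficients, and the density of states comes from the
ordinary ergodic theorem. One assertion, the convergence of the densities of states
of the mollified potentials, requires a bound to hold uniformly in the mollification
parameter. We show by an example that it is false otherwise.
\end{abstract}

\tableofcontents

\section{Introduction}

The subject of this paper is the random Schr\"odinger operator
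\[
-\Delta-\xi
\]
on a bounded open subset of $\R^d$, where $\xi$ is a random distribution of H\"older
regularity $-2+\delta$. It has to be defined as a limit of operators
$-\Delta-\xi_\eps+c_\eps$, with $\xi_\eps$ a mollification of $\xi$ and $c_\eps$ a
constant that usually diverges. Matsuda and van Zuijlen \cite{MvZ} formulated general
assumptions on $\xi$ under which they constructed this limit and its integrated density
of states (IDS). We reprove their three main theorems using only textbook analysis.
Checking the assumptions for a particular noise is a separate question, treated in
\cite[Section~3 and Appendix~C]{MvZ}, to which we add nothing.

Sections~\ref{sec:hist1} and~\ref{sec:hist2} review earlier work, and
Section~\ref{sec:tech} compares the methods. The results are stated in
Section~\ref{sec:main}, and the identity on which the construction rests is derived in
Section~\ref{sec:idea}.

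\subsection{Constructions of the operator}\label{sec:hist1}

For white noise, the operator was constructed by Fukushima and Nakao \cite{FN} in
dimension one and by Allez and Chouk \cite{AC} on the two-dimensional torus. Labb\'e
\cite{La} and Gubinelli, Ugurcan and Zachhuber \cite{GUZ} reached dimension three, and
Chouk and van Zuijlen \cite{CvZ} gave a paracontrolled construction on planar boxes.

The construction of \cite{MvZ} combines symmetric forms with the exponential transform
of Hairer and Labb\'e \cite{HL}. It allows every $\delta>0$ and general domains. The
closest later work is that of Mouzard and Ouhabaz \cite{MO}, who gave a short account of
the form for white noise on the tori of dimension two and three. They estimate the
remaining distributional potential by Besov duality and product estimates, and do not
treat boundary terms or the IDS. Other recent constructions first solve the singular
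parabolic equation: see Hsu and Labb\'e \cite{HsL} and, for the full subcritical regime,
Ferdinand, Mackowiak and Minguella \cite{FMM}.

\subsection{The integrated density of states}\label{sec:hist2}

For potentials that are functions, Kirsch and Martinelli \cite{KM} obtained the IDS from
Dirichlet--Neumann bracketing and the superadditive ergodic theorem. Doi, Iwatsuka and
Mine \cite{DIM} used IMS localization \cite{Si} to compare boundary conditions. Matsuda
\cite{Ma} treated planar white noise through the Laplace transform. In \cite{MvZ} the
methods of \cite{KM,DIM} are carried over to singular potentials, with the help of an
auxiliary Neumann operator.

\subsection{Techniques}\label{sec:tech}

\underline{The operators.}
From \cite{MvZ} we keep the exponential transform, the random choice of a frequency
cut-off and the splitting of the Neumann boundary term. After the transform, a potential
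of regularity $-1+\delta$ remains. We write it as a bounded function plus the divergence
of a bounded vector field. This device is classical, see \cite{FN} and Maz'ya and
Verbitsky \cite{MV}. Here it gives a form on a fixed Sobolev space whose coefficients
converge \emph{uniformly}, so that norm resolvent convergence is just the continuity of
operator inversion. The Neumann boundary term is likewise written as the flux of a vector
field, built by mollification as in Gagliardo's trace theorem \cite{Ga}. This replaces the
fractional Sobolev spaces, product estimates, extension operators and
$\Gamma$-convergence theory of \cite{MvZ}.

\underline{The IDS.}
We bound the eigenvalue counting function from both sides by Dirichlet counting functions
of cubes, and average over the position of the grid, as in the sliding method of Conlon,
Lieb and Yau \cite{CLY}. The cubes that meet the boundary are controlled by volume, as in
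the proof of Weyl's law for arbitrary open sets \cite{Ro}. The ordinary ergodic theorem
then yields the IDS together with a two-sided bound, \eqref{eq:sandwich}, from which its
properties follow. For the left tail we use H\"older's inequality as in \cite{MvZ}. We need
no superadditive ergodic theorem, no auxiliary Neumann operator, no Weyl remainder
estimate and no control of functional inequalities on growing domains.

\subsection{Main results}\label{sec:main}

\begin{assumption}\label{ass:base}
Throughout, $d\ge2$ and $\delta\in(0,1)$. The potential $\xi$ is the identity map on
$\Omega=\mathcal S'(\R^d)$, which carries a Borel probability measure $\P$, and
$\xi\in\cC^{\delta-2,\sigma}$ almost surely for each $\sigma>0$. We fix a symmetric
Schwartz function $\rho$ of integral one and put $\xi_\eps=\rho_\eps*\xi$, where
$\rho_\eps=\eps^{-d}\rho(\cdot/\eps)$.
\end{assumption}

The three further assumptions of \cite{MvZ} are recalled in Section~\ref{sec:ass}. They
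are the construction assumption (I), which supplies the constants $c_\eps$, the Neumann
assumption (II) and the ergodic assumption (III).

A \emph{domain} is a nonempty open set. For a bounded domain $U$ let
\[
\cE_\eps(u)=\int_U|\nabla u|^2-(\xi_\eps-c_\eps)u^2 .
\]
We write $H^{\dir,U}_\eps$ for the operator of this form on $H_0^1(U)$ and, if $U$ is
Lipschitz, $H^{\neu,U}_\eps$ for its operator on $H^1(U)$. Eigenvalues
$\lambda_1\le\lambda_2\le\cdots$ are repeated according to multiplicity.

\begin{theorem}\label{thm:D}
Assume \textup{(I)} and let $U$ be a bounded domain. There is a random self-adjoint
operator $H=H^{\dir,U}$ on $L^2(U)$, bounded below, with compact resolvent and independent
of $\rho$, such that $H_\eps=H_\eps^{\dir,U}$ satisfies the following in probability as
$\eps\downarrow0$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item $(H_\eps+\mathrm i)^{-1}\to(H+\mathrm i)^{-1}$ in operator norm.
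\item $\lambda_k(H_\eps)\to\lambda_k(H)$ for every $k$.
\item Given normalized eigenfunctions $\phi_{k,\eps}$ of $H_\eps$ for $\lambda_k(H_\eps)$,
there are normalized eigenfunctions $\psi_{k,\eps}$ of $H$ for $\lambda_k(H)$ with
$\|\phi_{k,\eps}-\psi_{k,\eps}\|_{L^2}\to0$. Where $\lambda_k(H)$ is simple, the signs can be
chosen so that $\psi_{k,\eps}$ does not depend on $\eps$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:N}
Assume \textup{(I)} and \textup{(II)}, and let $U$ be a bounded Lipschitz domain. Then all
conclusions of Theorem~\ref{thm:D} hold for $H_\eps=H_\eps^{\neu,U}$ and an operator
$H=H^{\neu,U}$.
\end{theorem}

Let $n(U,\lambda)$ and $n^\neu(U,\lambda)$ be the numbers of eigenvalues of $H^{\dir,U}$ and
$H^{\neu,U}$ in $(-\infty,\lambda]$. Put $U_L=LU$ and $w_d=(2\pi)^{-d}|B(0,1)|$.

\begin{theorem}\label{thm:IDS}
Assume \textup{(I)} and \textup{(III)}. There is a deterministic, nondecreasing,
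right-continuous function $\cN\colon\R\to[0,\infty)$ with $\cN(-\infty)=0$ and the
following properties.
\begin{enumerate}[label=\textup{(\alph*)}]
\item Almost surely, for all bounded domains $U$ and all continuity points $\lambda$ of
$\cN$, we have $n(U_L,\lambda)/|U_L|\to\cN(\lambda)$ as $L\to\infty$.
\item The IDS $\cN_\eps$ of $-\Delta-\xi_\eps+c_\eps$ satisfies
$\liminf_{\eps\downarrow0}\cN_\eps(\lambda)\ge\cN(\lambda-)$. If the bound \eqref{eq:a} in
\textup{(I)} is uniform in $\eps$, in the sense of \eqref{eq:U}, then
$\cN_\eps(\lambda)\to\cN(\lambda)$ at every continuity point of $\cN$.
\item $\lambda^{-d/2}\cN(\lambda)\to w_d$ as $\lambda\to\infty$.
\item For every bounded domain $U$ and every $\alpha>0$,
\[
\limsup_{\lambda\to-\infty}|\lambda|^{-\alpha}\log\cN(\lambda)
=\limsup_{\lambda\to-\infty}|\lambda|^{-\alpha}\log\P\big(\lambda_1(H^{\dir,U})\le\lambda\big),
\]
and the same holds with $\liminf$ on both sides.
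\item If \textup{(II)} holds too, $U$ is a bounded Lipschitz domain and $\cN$ is continuous
at $\lambda$, then $n^\neu(U_L,\lambda)/|U_L|\to\cN(\lambda)$ almost surely as $L\to\infty$
in $\N$.
\end{enumerate}
\end{theorem}

These are the three theorems of \cite[Section~1.4]{MvZ}. The wording differs in two places,
and in both a stronger statement would be false.

\begin{remark}
In \cite{MvZ}, the convergence in Theorem~\ref{thm:IDS}(b) is stated without \eqref{eq:U}.
Appendix~\ref{sec:ex} gives a counterexample to that statement. Nothing is lost for the
noises covered by \cite[Appendix~C]{MvZ}: the moment bounds of Section~C.4 there hold
uniformly for small $\eps$, and give \eqref{eq:U} after summation over $N$.
\end{remark}

\begin{remark}
In \cite{MvZ}, part (c) of Theorem~\ref{thm:D} is phrased as the convergence of suitably
chosen eigenfunctions. At a multiple eigenvalue, one must either let the eigenfunction of
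$H$ depend on $\eps$ or pass to a subsequence, which is possible by compactness of the
unit sphere of the eigenspace. Indeed, (I) holds for $\xi=\cos x_1$ with $c_\eps=0$ and
$X^\eps=\xi_\eps$. Here $\xi_\eps=t_\eps\xi$, and for a suitable $\rho$ the number $t_\eps-1$
changes sign infinitely often as $\eps\downarrow0$. Let $U$ consist of two balls
$B_\pm\subset\{\pm\xi>0\}$ on which $-\Delta-\xi$ has the same principal eigenvalue. The
ground state of $H_\eps^{\dir,U}$ lives on $B_+$ if $t_\eps>1$ and on $B_-$ if $t_\eps<1$.
\end{remark}

\subsection{The idea behind the construction}\label{sec:idea}

\begin{lemma}\label{lem:id}
Let $V,W,y$ be smooth, let $v\in H^1_{\mathrm{loc}}$ and $u=e^Wv$. Almost everywhere on the
set where $y-\Delta y=-e^{2W}(V+|\nabla W|^2+\Delta W)$, we have
\begin{equation}\label{eq:id}
|\nabla u|^2-Vu^2=e^{2W}|\nabla v|^2+2v\,\nabla y\cdot\nabla v+yv^2
+\dv\big(v^2(e^{2W}\nabla W-\nabla y)\big).
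\end{equation}
\end{lemma}

\begin{proof}
Since $e^W\nabla v=\nabla u-u\nabla W$,
\[
e^{2W}|\nabla v|^2=|\nabla u|^2+(|\nabla W|^2+\Delta W)u^2-\dv(u^2\nabla W).
\]
So the left side of \eqref{eq:id} is
$e^{2W}|\nabla v|^2+(y-\Delta y)v^2+\dv(u^2\nabla W)$. Now insert
$-v^2\Delta y=2v\,\nabla y\cdot\nabla v-\dv(v^2\nabla y)$.
\end{proof}

For $V=\xi_\eps-c_\eps$, assumption (I) provides a $W$ such that $W$, $y$ and $\nabla y$
converge uniformly on $U$. Under Dirichlet conditions the divergence integrates to zero,
and nothing singular is left.

\subsection{Outline and notation}

Section~\ref{sec:fs} fixes the function spaces and Section~\ref{sec:ass} the assumptions.
Section~\ref{sec:forms} contains three deterministic lemmas, and Section~\ref{sec:proofs}
proves the theorems. Theorem~\ref{thm:D} needs only Lemmas~\ref{lem:id}, \ref{lem:green}
and~\ref{lem:conv}. The appendix is not used in any of the proofs.

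We write $\|\cdot\|$ for the $L^2$ norm on the domain at hand,
$\langle x\rangle=(1+|x|^2)^{1/2}$, $Q_r=(-r/2,r/2)^d$ and $\tau_x\omega=\omega(\cdot+x)$.
Symmetric forms are identified with their quadratic forms. The surface measure and the
outer normal derivative are $\mathrm dS$ and $\partial_\nu$. The constants $c,C>0$ may change
from line to line.

\section{Function spaces and Green's functions}\label{sec:fs}

Let $(\Delta_j)_{j\ge-1}$ be the Littlewood--Paley blocks of \cite[Chapter~2]{BCD}. The
symbol $\check\chi$ of $\Delta_{-1}$ is radial, equals $1$ for $|k|\le\frac34$ and vanishes
for $|k|\ge\frac43$. For $j\ge0$ the symbol of $\Delta_j$ is radial and supported in
$\frac342^j\le|k|\le\frac832^j$. The space $\cC^{\alpha,\sigma}$ is defined by the norm
\[
\|f\|_{\alpha,\sigma}=\sup_j2^{j\alpha}\|\langle\cdot\rangle^{-\sigma}\Delta_jf\|_{L^\infty},
\]
and we omit $\sigma$ when it is zero. For $N\ge0$, the truncated Green's operator $G_N$ is
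the Fourier multiplier with symbol $(1-\check\chi(2^{-N}k))|2\pi k|^{-2}$.

\begin{lemma}\label{lem:green}
For every ball $K$ there is a constant $C$, independent of $N$, such that
\begin{gather}
2^{\delta N}\|G_Nf\|_{L^\infty(K)}+\|G_Nf\|_{C^\delta(K)}\le C\|f\|_{\delta-2,1},
\qquad
\|(1-\Delta)^{-1}f\|_{C^1(K)}\le C\|f\|_{\delta-1,1},\label{eq:green1}\\
\|(G_N-G_0)f\|_{C^1(K)}\le C2^N\|f\|_{\delta-2,1},
\qquad
\|G_Nf\|_{C^1(K)}\le C\|f\|_{2\delta-2,1}\ \text{ if }\delta>\tfrac12.\label{eq:green2}
\end{gather}
\end{lemma}

\begin{proof}
The symbol $m$ of each of these operators satisfies
$|\partial^\gamma m(k)|\le C_\gamma\langle k\rangle^{-2-|\gamma|}$ uniformly in $N$. Cut it off
smoothly around the spectrum of $\Delta_j$ and rescale. This shows that, for $i=0,1$, the
operator $\nabla^im(D)$ acts on $\Delta_jf$ by convolution with a kernel bounded by
$C2^{j(d+i-2)}\langle2^jx\rangle^{-d-2}$. Hence
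\[
\|\nabla^im(D)\Delta_jf\|_{L^\infty(K)}\le C2^{j(i-2-\alpha)}\|f\|_{\alpha,1}.
\]
Sum over $j$, noting that $G_N\Delta_j=0$ for $j\le N-2$ and $(G_N-G_0)\Delta_j=0$ for $j>N$.
For the H\"older norm use $\sum_j2^{-j\delta}\min\{1,2^jr\}\le Cr^\delta$.
\end{proof}

For the Neumann problem we use three more standard facts \cite[Chapter~2]{BCD}. The Besov
space $B^\alpha_{p,p}$ embeds into $\cC^{\alpha-d/p}$. Multiplication by a test function is
bounded on $\cC^\alpha$. Finally, for $\alpha\in(-2,0)$ and $\varphi\in C_c^\infty(\R^d)$,
\begin{equation}\label{eq:test}
\big|f\big(\varphi((x-\cdot)/r)\big)\big|\le C_{\varphi,R}\,r^{d+\alpha}\|f\|_\alpha,
\qquad x\in\R^d,\ 0<r\le R,
\end{equation}
because $\Delta_jf$ contributes at most $Cr^d2^{-j\alpha}\min\{1,(2^jr)^{-2}\}\|f\|_\alpha$.

\section{The assumptions on the stochastic terms}\label{sec:ass}

Let $\LL^\alpha$ be the intersection of the spaces $L^p(\P;\cC^{\alpha,\sigma})$ over
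$p\in[1,\infty)$ and $\sigma>0$. Convergence in $\LL^\alpha$ means convergence in each of
them. The following assumptions are those of \cite[Section~3.1]{MvZ}.

\begin{assumption}\leavevmode
\begin{enumerate}[label=(\Roman*)]
\item (Construction.) There are constants $c_\eps$ and $X,X^\eps\in\LL^{\delta-2}$, with
$X-\xi\in\LL^{2\delta-2}$, such that $X^\eps\to X$ in $\LL^{\delta-2}$ and
$X^\eps-\xi_\eps\to X-\xi$ in $\LL^{2\delta-2}$. Fix $F\in C_c^\infty(\R)$ with
$F(w)=-e^{2w}$ for $|w|\le2$, and set
\[
W_N^\eps=G_NX^\eps,\qquad
Y_N^\eps=F(W_N^\eps)\big(\xi_\eps-c_\eps+|\nabla W_N^\eps|^2+\Delta W_N^\eps\big).
\]
The regularized fields are understood to be smooth, so this is a pointwise formula. For each
$N$, $Y_N^\eps$ converges in $\LL^{\delta-1}$ to some $Y_N$. Neither $X$ nor $Y_N$ depends on
$\rho$. There is $\mathfrak b\in\N$ such that
\begin{equation}\label{eq:a}
\sup_{N\in\N}2^{-\mathfrak bN}\|Y_N\|_{\delta-1,\sigma}\in L^p(\P)
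\qquad\text{for all }\sigma>0,\ p<\infty .
\end{equation}
\item (Neumann.) We have $\delta>\frac12$. For every bounded Lipschitz domain $U$, the
measures $T_\eps^U=\partial_\nu(G_0\xi_\eps)\dd S$ on $\partial U$ converge in probability in
$B^{\delta-2}_{p,p}(\R^d)$, for all $p\in(2,\infty)$, to a limit $T^U$ that does not depend
on $\rho$. Moreover,
\begin{equation}\label{eq:growth}
\sup_{L\in\N}L^{-1/4}\|T^{U_L}\|_{B_{p,p}^{\delta-2}}\in L^q(\P)
\qquad\text{for all }p\in(8d,\infty),\ q<\infty .
\end{equation}
\item (Ergodic.) The measure $\P$ is invariant and ergodic under $(\tau_x)_{x\in\R^d}$.
\end{enumerate}
\end{assumption}

The uniform version of \eqref{eq:a}, used only in Theorem~\ref{thm:IDS}(b), is that for some
$\mathfrak b$
\begin{equation}\label{eq:U}
\limsup_{\eps\downarrow0}\,
\E\Big[\sup_{N\in\N}2^{-p\mathfrak bN}\|Y_N^\eps\|_{\delta-1,1}^p\Big]<\infty
\qquad\text{for all }p<\infty.\tag{U}
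\end{equation}

From now on (I) is in force. It implies $\xi_\eps\to\xi$ in $\LL^{\delta-2}$. We define
\[
y_N^\eps=(1-\Delta)^{-1}Y_N^\eps,\qquad
h_N^\eps=W_N^\eps-G_0\xi_\eps=G_N(X^\eps-\xi_\eps)+(G_N-G_0)\xi_\eps ,
\]
and we define $W_N,y_N,h_N$ by the same formulas without $\eps$.

\begin{definition}
A sequence $\eps_m\to0$ is \emph{good} if there is a Borel set $\Omega_1$ of probability one
on which all convergences in (I) hold along $\eps_m$, for $\sigma=1$ and all $N$. When we
use (II), we also require $T_{\eps_m}^U\to T^U$ on $\Omega_1$ for the countably many domains
under consideration.
\end{definition}

By a diagonal argument, every null sequence has a good subsequence. To prove convergence in
probability it is therefore enough to prove convergence on $\Omega_1$ along good sequences.
There, by Lemma~\ref{lem:green}, for every ball $K$ and every $N$,
\begin{equation}\label{eq:coef}
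W_N^{\eps_m}\to W_N\text{ in }C^\delta(K),\qquad y_N^{\eps_m}\to y_N\text{ in }C^1(K),\qquad
h_N^{\eps_m}\to h_N\text{ in }C^1(K)\text{ if }\delta>\tfrac12 .
\end{equation}
Also $\|W_N\|_{L^\infty(K)}\to0$ as $N\to\infty$.

\begin{lemma}\label{lem:mom}
Let $K$ be a ball and let $M=M_K$ be the least $N\ge1$ with $\|W_N\|_{L^\infty(K)}\le1$. Then
\[
\kappa_K=1+\|W_M\|_{C^\delta(K)}+\|y_M\|_{C^1(K)}
\]
has finite moments of all orders, and so has $\|h_M\|_{C^1(K)}$ if $\delta>\frac12$. Under
\eqref{eq:U}, the variable $\kappa_K^\eps$ built in the same way from $W_N^\eps$ and
$y_N^\eps$ has bounded moments as $\eps\downarrow0$.
\end{lemma}

\begin{proof}
By \eqref{eq:green1}, $2^{\delta M}\le C(1+\|X\|_{\delta-2,1})$. Now use
Lemma~\ref{lem:green}, H\"older's inequality and \eqref{eq:a}. For $\kappa_K^\eps$, use
$X^\eps$ and \eqref{eq:U} instead.
\end{proof}

\section{Analysis of symmetric forms}\label{sec:forms}

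\subsection{Convergence of resolvents}

Let $\cV$ be $H_0^1(U)$ for a bounded domain $U$, or $H^1(U)$ for a bounded Lipschitz domain.
By Rellich's theorem, $\cV$ embeds compactly into $L^2(U)$.

\begin{lemma}\label{lem:conv}
Let $W\in L^\infty(U)$, and let $a$ be a bounded symmetric form on $\cV$ with
$a(v)\ge c\|v\|_{H^1}^2-C\|v\|^2$. Then $e^Wv\mapsto a(v)$ is a closed form on $e^W\cV$, and
its operator $H=H(W,a)$ is self-adjoint and bounded below, with compact resolvent.

Suppose that $W_m\to W$ in $L^\infty(U)$ and that $a_m\to a$ in the norm of bounded symmetric
forms on $\cV$. Then $H_m=H(W_m,a_m)$ is defined for large $m$ and converges to $H$ in the
sense of \textup{(a)--(c)} of Theorem~\ref{thm:D}.
\end{lemma}

\begin{proof}
The map $J\colon\cV\to L^2(U)$, $Jv=e^Wv$, is compact and injective, with dense range. For
large $\mu$, the form $a(v)+\mu\|Jv\|^2$ is equivalent to $\|v\|_{H^1}^2$. This gives
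closedness and the lower bound. Write this form as $\langle Pv,v\rangle_{H^1}$, with $P$
bounded, positive and invertible on $\cV$. The equation $(H+\mu)Jv=f$ means $Pv=J^*f$, so
\[
R:=(H+\mu)^{-1}=JP^{-1}J^*,
\]
which is compact. With the same $\mu$ we have $J_m\to J$ and $P_m\to P$ in norm, and hence
$R_m\to R$ in norm.

Part (a) follows from $(H+\mathrm i)^{-1}=R(1+(\mathrm i-\mu)R)^{-1}$. By the min--max
principle, the $k$-th largest eigenvalues of $R_m$ and $R$ differ by at most $\|R_m-R\|$,
which gives (b). A normalized $k$-th eigenfunction $\phi_m$ of $H_m$ therefore satisfies
$\|(R-\theta)\phi_m\|\le2\|R_m-R\|$, where $\theta=(\lambda_k(H)+\mu)^{-1}$. Since $\theta$ is
isolated in the spectrum of $R$, the distance from $\phi_m$ to $\ker(R-\theta)$ tends to zero.
For (c), take the normalized projection of $\phi_m$ onto this kernel.
\end{proof}

\subsection{Counting eigenvalues}\label{sec:count}

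By the min--max principle, the number of eigenvalues in $(-\infty,\lambda]$ of a form $\cE$
is the largest dimension of a subspace of its domain on which $\cE(u)\le\lambda\|u\|^2$. Let
$n_\Delta(O,\mu)$ be this number for the Dirichlet Laplacian on a bounded open set $O$. For a
cube, counting lattice points gives $n_\Delta(Q,\mu)\sim w_d|Q|\mu^{d/2}$ as $\mu\to\infty$.
For every $O$, the inequality of Li and Yau \cite{LY} gives
\begin{equation}\label{eq:LY}
n_\Delta(O,\mu)\le C_d|O|\mu^{d/2},\qquad\mu\ge0 .
\end{equation}
This also follows from the heat trace bound
$n_\Delta(O,\mu)\le e^{t\mu}(4\pi t)^{-d/2}|O|$ with $t=1/\mu$.

\begin{lemma}[IMS localization]\label{lem:IMS}
Let $\cE(u)=\int_U|\nabla u|^2-Vu^2$ with $V$ bounded. Let $\cV_0,\dots,\cV_k$ be closed
subspaces of $\cV$, and let $n_i(\lambda)$ count the eigenvalues of $\cE$ on $\cV_i$. Suppose
that $\chi_1,\dots,\chi_k$ are Lipschitz, that $\chi_i\cV_0\subset\cV_i$, and that
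$\sum\chi_i^2=1$ and $\sum|\nabla\chi_i|^2\le\mu$ on $U$. Then
$n_0(\lambda)\le\sum_{i\ge1}n_i(\lambda+\mu)$.
\end{lemma}

\begin{proof}
The map $u\mapsto(\chi_iu)_i$ preserves the $L^2$ norm. Since $\sum\chi_i\nabla\chi_i=0$, we
have $\sum\cE(\chi_iu)=\cE(u)+\int\sum|\nabla\chi_i|^2u^2\le\cE(u)+\mu\|u\|^2$. Apply the
min--max principle to the direct sum of the forms on $\cV_1,\dots,\cV_k$.
\end{proof}

Fix a smooth $\vartheta\colon\R\to[0,\frac\pi2]$ that equals $0$ near $(-\infty,0]$ and
$\frac\pi2$ near $[1,\infty)$, and put $A=d\|\vartheta'\|_\infty^2$. For $0<\ell\le r$, take
the $d$-fold tensor power of $t\mapsto\sin\vartheta(t/\ell)\cos\vartheta((t-r)/\ell)$ and
centre it at the origin. This gives $\chi\in C_c^\infty(Q_{r+\ell})$ whose translates
$\chi_z=\chi(\cdot-z)$ satisfy
\begin{equation}\label{eq:part}
\sum_{z\in r\Z^d}\chi_z^2=1,\qquad\sum_{z\in r\Z^d}|\nabla\chi_z|^2\le A\ell^{-2}.
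\end{equation}

\subsection{The boundary term}\label{sec:bdry}

Let $U$ be a bounded Lipschitz domain. By compactness of $\partial U$, there are $s\in(0,1]$,
$\Lambda\ge1$ and finitely many orthonormal coordinate systems with the following property.
Put $B=B(0,s)$. For every $O=U_L-z$, with $L\ge1$ and $z\in\R^d$, in one of these systems
\begin{equation}\label{eq:chart}
O\cap2B=\{(x',x_d):x_d>\gamma(x')\}\cap2B
\end{equation}
for some $\Lambda$-Lipschitz $\gamma\colon\R^{d-1}\to\R$. If $2B$ misses $\partial O$, take
$\gamma=\pm2$. Fix $\zeta\in C_c^\infty(2B)$ with $\zeta=1$ on $B$, and let $\cV_O$ consist of
the $v\in H^1(O)$ that vanish outside $B$.

For $v\in\cV_O$ we define $\tilde v(x',r)=v(x',\gamma(x')+r)$ on the half-space $\{r>0\}$.
Then $\|\tilde v\|=\|v\|$, and $\|\nabla\tilde v\|$ is comparable to $\|\nabla v\|$. For a given
$O$, all these functions $\tilde v$ vanish outside one cube of side $2+2\Lambda$ in the
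half-space.

\begin{lemma}\label{lem:bdry}
Let $\beta\in(\frac12,1)$. There is a constant $C$, independent of $L$ and $z$, such that
for $v\in\cV_O$, $g\in C^\beta(2B)$ and $T=f\dd S$ with $f\in L^\infty(\partial O)$,
\[
\int_{\partial O}v^2\dd S\le C\|v\|_{H^1}\|v\|,\qquad
|T(gv^2)|\le C\|\zeta T\|_{\beta-2}\,\|g\|_{C^\beta(2B)}\,\|v\|_{H^1}^{3/2}\|v\|^{1/2}.
\]
\end{lemma}

\begin{proof}
We may assume that the graph of $\gamma$ meets $\overline B$, so that $\tilde v=0$ for
$r>2+2\Lambda$. Integrating $\partial_r(\tilde v^2)$ gives
\begin{equation}\label{eq:slice}
\sup_{r\ge0}\int\tilde v(x',r)^2\dd x'\le2\|\tilde v\|\,\|\nabla\tilde v\|,
\end{equation}
which contains the first inequality.

Let $t$ be the density of the image of $\zeta T$ under $x\mapsto x'$. It is bounded and has
compact support. With $\tilde g(x')=(\zeta g)(x',\gamma(x'))$, we have
$T(gv^2)=\int t\,\tilde g\,\tilde v(\cdot,0)^2$. By density we may take $\tilde v$ smooth, with
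bounded support in $\{r<3+2\Lambda\}$. We normalize
$\|\zeta T\|_{\beta-2}=\|g\|_{C^\beta(2B)}=1$.

Let $\phi$ be a test function of integral one, supported in the unit ball of $\R^{d-1}$. Put
$\psi(x')=x'\phi(x')$, $\phi_r=r^{1-d}\phi(\cdot/r)$ and $\psi_r=r^{1-d}\psi(\cdot/r)$. Since
$\partial_r\phi_r=-\dv\psi_r$, the vector field
\[
E(x',r)=\big(t*\psi_r(x'),\ t*\phi_r(x')\big)
\]
is divergence free on the half-space. If $\theta\in C_c^\infty(\R)$ equals $1$ on
$[-\Lambda,\Lambda]$, then, because $\zeta T$ is carried by the graph,
\[
t*\phi_r(x')=r^{1-d}\int\phi\Big(\frac{x'-w'}r\Big)\,
\theta\Big(\frac{\gamma(x')-w_d}r\Big)\,(\zeta T)(\mathrm dw),
\]
and likewise for $\psi$. So \eqref{eq:test} gives $|E|\le Cr^{\beta-1}$ for $r<3+2\Lambda$.

The function $\bar g(x',r)=\tilde g*\phi_r(x')$ is bounded. It satisfies
$|\nabla\bar g|\le Cr^{\beta-1}$, since $\tilde g$ is $\beta$-H\"older and the derivatives of
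$\phi_r$ in $x'$ and $r$ have integral zero. Apply the divergence theorem to
$\bar g\tilde v^2E$ on $\{r>r_0\}$ and let $r_0\downarrow0$. This gives
\[
|T(gv^2)|\le\int|E|\,|\nabla(\bar g\tilde v^2)|\le C\big(I+I^{1/2}\|\nabla\tilde v\|\big),
\qquad I=\int r^{2\beta-2}\tilde v^2 .
\]
Since $2\beta-2>-1$, \eqref{eq:slice} yields $I\le C\|\tilde v\|\,\|\nabla\tilde v\|$.
\end{proof}

Let $(\chi_z)_{z\in\Gamma}$ be the partition \eqref{eq:part} with $r=\ell=s/\sqrt d$ and
$\Gamma=r\Z^d$, so that $\chi_z$ is supported in $z+B$. Write $v^2=\sum_z(\chi_zv)^2$ and apply
the lemma to each term. For all $v\in H^1(U)$, with a large ball $K$, we get
\begin{equation}\label{eq:bdry}
\int_{\partial U}v^2\dd S\le C_U\|v\|_{H^1}\|v\|,\qquad
|T(gv^2)|\le C_U\|T\|_{\beta-2}\|g\|_{C^\beta(K)}\|v\|_{H^1}^{3/2}\|v\|^{1/2}.
\end{equation}

\section{The Dirichlet and Neumann operators and their density of states}\label{sec:proofs}

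\subsection{The Dirichlet Anderson Hamiltonian}

\begin{proof}[Proof of Theorem~\ref{thm:D}]
Take a good sequence and work on $\Omega_1$. Choose any $N$ with
$\|W_N\|_{L^\infty(U)}\le1$. Define
\begin{equation}\label{eq:form}
a_N(v)=\int_Ue^{2W_N}|\nabla v|^2+2v\,\nabla y_N\cdot\nabla v+y_Nv^2,
\end{equation}
and define $a_N^\eps$ in the same way from $W_N^\eps$ and $y_N^\eps$. For $\eta\in(0,1)$,
\begin{equation}\label{eq:gard}
\Big|a_N(v)-\int_Ue^{2W_N}|\nabla v|^2\Big|
\le\eta\|\nabla v\|^2+\eta^{-1}\big(1+\|y_N\|_{C^1(U)}\big)^2\|v\|^2 .
\end{equation}
So Lemma~\ref{lem:conv}, with $\cV=H_0^1(U)$, defines $H^{\dir,U}=H(W_N,a_N)$.

For $\eps=\eps_m$ with $m$ large we have $|W_N^\eps|\le2$ on $U$, so
$F(W_N^\eps)=-e^{2W_N^\eps}$ there. Integrating \eqref{eq:id} gives
$\cE_\eps(e^{W_N^\eps}v)=a_N^\eps(v)$ for $v\in H_0^1(U)$. As $W_N^\eps$ is smooth, this says
that $H_\eps^{\dir,U}=H(W_N^\eps,a_N^\eps)$. By \eqref{eq:coef}, $W_N^{\eps_m}$ and the
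coefficients of $a_N^{\eps_m}$ converge uniformly on $U$, and Lemma~\ref{lem:conv} gives
(a)--(c).

Being the limit of $H^{\dir,U}_{\eps_m}$, the operator is measurable and does not depend on
$N$. It does not depend on $\rho$, because $W_N$ and $y_N$ do not. Note that the same set
$\Omega_1$ works for all $U$.
\end{proof}

\subsection{The Neumann Anderson Hamiltonian}

Whenever (II) is assumed, we fix $p>8d$ so large that $\beta=\delta-d/p>\frac12$. Then
$B_{p,p}^{\delta-2}$ embeds into $\cC^{\beta-2}$.

\begin{proof}[Proof of Theorem~\ref{thm:N}]
Proceed as above with $\cV=H^1(U)$. Integrating \eqref{eq:id} and using
$W_N^\eps=G_0\xi_\eps+h_N^\eps$, we now get $\cE_\eps(e^{W_N^\eps}v)=a_N^\eps(v)+b_N^\eps(v)$,
where
\begin{equation}\label{eq:b}
b_N^\eps(v)=T_\eps^U\big(e^{2W_N^\eps}v^2\big)
+\int_{\partial U}\big(e^{2W_N^\eps}\partial_\nu h_N^\eps-\partial_\nu y_N^\eps\big)v^2\dd S .
\end{equation}
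Along a good sequence, $T_\eps^U$ converges in $\cC^{\beta-2}$, the function $e^{2W_N^\eps}$
converges in $C^\beta(K)$, and the bracket in the integral converges uniformly. The expression
$T(gv^2)$ is bilinear in $(T,g)$. Hence, by \eqref{eq:bdry}, the forms $b_N^{\eps_m}$ are a
Cauchy sequence of bounded forms on $H^1(U)$. By the same estimate, their limit $b_N$ depends
only on $T^U,W_N,h_N,y_N$, and so not on the sequence or on $\rho$. It satisfies
$|b_N(v)|\le C\|v\|_{H^1}^{3/2}\|v\|^{1/2}$. By Young's inequality and \eqref{eq:gard},
Lemma~\ref{lem:conv} applies, with $H^{\neu,U}=H(W_N,a_N+b_N)$.
\end{proof}

\subsection{Integrated density of states}

We now assume (I) and (III), and fix a good sequence. A subscript $\eps$ on a counting
function refers to $H_\eps$, and $n(\emptyset,\lambda)=0$. On $\Omega_1$ the eigenvalues
converge. So for all $U$, $\lambda$ and $\eta>0$,
\begin{equation}\label{eq:lim}
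n(U,\lambda-\eta)\le n_{\eps_m}(U,\lambda)\le n(U,\lambda)\qquad\text{for all large }m.
\end{equation}
Under (II) the same holds for $n^\neu$.

\begin{lemma}\label{lem:prop}
The following hold on $\Omega_1$, for all bounded open sets and all $\lambda\in\R$, $x\in\R^d$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $O_1,\dots,O_k\subset U$ are disjoint, then $\sum_in(O_i,\lambda)\le n(U,\lambda)$.
\item If $0<\ell\le r$, then
$n(U,\lambda)\le\sum_{z\in x+r\Z^d}n\big(U\cap(z+Q_{r+\ell}),\lambda+A\ell^{-2}\big)$.
\item If also $\tau_x\omega\in\Omega_1$, then
$n(x+O,\lambda)(\omega)=n(O,\lambda)(\tau_x\omega)$.
\item If $O$ lies in a ball $K$, then $n(O,\lambda)\le C_d|O|(\lambda_++\kappa_K^2)^{d/2}$.
\item For every cube $Q$, $\lambda^{-d/2}n(Q,\lambda)\to w_d|Q|$ as $\lambda\to\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $n_\eps$, (i) follows from $\bigoplus H_0^1(O_i)\subset H_0^1(U)$, (ii) follows from
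Lemma~\ref{lem:IMS} and \eqref{eq:part}, and (iii) is clear. They pass to $n$ by
\eqref{eq:lim} and right-continuity in $\lambda$.

For (iv), take $N=M_K$ in \eqref{eq:form}. By \eqref{eq:gard},
$a_N(v)\le\lambda\|e^{W_N}v\|^2$ implies $\|\nabla v\|^2\le C(\lambda_++\kappa_K^2)\|v\|^2$.
Now apply \eqref{eq:LY}.

For (v), let $\eta$ be small and take $N$ with $\|W_N\|_{L^\infty(Q)}\le\eta$. By
\eqref{eq:gard} and the min--max principle, every limit point of
$\lambda_k(H^{\dir,Q})/\lambda_k(-\Delta)$ as $k\to\infty$ lies between
$e^{-2\eta}(e^{-2\eta}-\eta)$ and $e^{2\eta}(e^{2\eta}+\eta)$. So this ratio tends to $1$.
\end{proof}

\begin{definition}
We set
\[
m_r(\lambda)=r^{-d}\,\E\,n(Q_r,\lambda),\qquad
\cN(\lambda)=\lim_{\lambda'\downarrow\lambda}\ \sup_{r>0}m_r(\lambda').
\]
\end{definition}

By (iv), Lemma~\ref{lem:mom} and dominated convergence, each $m_r$ is finite, nondecreasing
and right-continuous, and tends to $0$ at $-\infty$.

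We use the ergodic theorem in the following form \cite[Theorem~7.2]{JKO}: under (III), if
$f\in L^2(\P)$, then for almost every $\omega$ the functions $x\mapsto f(\tau_{Lx}\omega)$
converge weakly in $L^2_{\mathrm{loc}}(\R^d)$ to the constant $\E f$ as $L\to\infty$.

\begin{proposition}\label{prop:main}
For all $\lambda$ and $0<\ell\le r$,
\begin{equation}\label{eq:sandwich}
m_r(\lambda)\le\cN(\lambda)\le(1+\ell/r)^d\,m_{r+\ell}(\lambda+A\ell^{-2}).
\end{equation}
Almost surely, for all bounded domains $U$ and all $\lambda$,
\begin{equation}\label{eq:as}
\cN(\lambda-)\le\liminf_{L\to\infty}\frac{n(U_L,\lambda)}{|U_L|}
\le\limsup_{L\to\infty}\frac{n(U_L,\lambda)}{|U_L|}\le\cN(\lambda).
\end{equation}
\end{proposition}

\begin{proof}
Fix $\lambda,r,\ell$ and put $R=r+\ell$ and $\lambda'=\lambda+A\ell^{-2}$. With a ball
$K\supset Q_R$, the variables
\[
f=n(Q_r,\lambda),\qquad\bar f=n(Q_R,\lambda'),\qquad Z=C_dR^d(\lambda'_++\kappa_K^2)^{d/2}
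\]
belong to $L^2(\P)$. Fix $\omega\in\Omega_1$ such that the ergodic theorem holds for these
three variables and $\tau_x\omega\in\Omega_1$ for almost every $x$. By Fubini's theorem,
almost every $\omega$ qualifies.

Let $U$ be any bounded domain. Let $g_{L,r}(x)$ be $1$ if $Lx+Q_r\subset U_L$ and $0$
otherwise, and let $\bar g_L(x)=R^{-d}|U_L\cap(Lx+Q_R)|$. For $L\ge1$, the functions
$g_{L,r}$, $g_{L,R}$ and $\bar g_L$ have a common bounded support. They converge to
$\mathbf 1_U$ in $L^2$: the first two because $U$ is open, and the third because it is a
mollification of $\mathbf 1_U$.

Apply (i) to those cubes $z+Q_r$, $z\in x+r\Z^d$, that lie in $U_L$. Apply (ii) to $U_L$, and
bound by (iii) and (iv) the terms for which $z+Q_R\not\subset U_L$. Averaging over $x\in Q_r$
and rescaling, we get
\begin{align*}
\frac{n(U_L,\lambda)}{L^d}&\ge r^{-d}\int g_{L,r}(x)f(\tau_{Lx}\omega)\dd x,\\
\frac{n(U_L,\lambda)}{L^d}&\le r^{-d}\int g_{L,R}(x)\bar f(\tau_{Lx}\omega)\dd x
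+r^{-d}\int(\bar g_L-g_{L,R})(x)\,Z(\tau_{Lx}\omega)\dd x .
\end{align*}
Each integral pairs a strongly convergent factor with a weakly convergent one, and the last
tends to zero. Hence, almost surely, for all $U$,
\[
m_r(\lambda)\le\liminf_{L\to\infty}\frac{n(U_L,\lambda)}{|U_L|},\qquad
\limsup_{L\to\infty}\frac{n(U_L,\lambda)}{|U_L|}\le(1+\ell/r)^dm_{r+\ell}(\lambda+A\ell^{-2}).
\]
These two inequalities may be used with different values of $r$. So the last expression
bounds $\sup_{r'}m_{r'}(\lambda)$, and \eqref{eq:sandwich} follows by right-continuity. It is
itself at most $(1+\ell/r)^d\cN(\lambda+A\ell^{-2})$, which tends to $\cN(\lambda)$ as first
$r\to\infty$ and then $\ell\to\infty$. Thus countably many choices of $r$ and $\ell$ give
\eqref{eq:as} for all rational $\lambda$. Monotonicity extends it to all $\lambda$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:IDS}\,\textup{(a)--(d)}]
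By \eqref{eq:sandwich}, $\cN$ is finite and $\cN(-\infty)=0$. Part (a) is contained in
\eqref{eq:as}.

(b) Fix $\eps>0$. Properties (i)--(iv) hold for $n_\eps$, with $\kappa_K^2$ replaced by
$\|\xi_\eps-c_\eps\|_{L^\infty(K)}$, which has all moments. So Proposition~\ref{prop:main}
holds for $n_\eps$. In particular, $\cN_\eps$ and
$m_{r,\eps}(\lambda)=r^{-d}\E\,n_\eps(Q_r,\lambda)$ satisfy \eqref{eq:sandwich}.

Recall that \eqref{eq:lim} holds along every good sequence. So Fatou's lemma gives
$\liminf_\eps\cN_\eps(\lambda)\ge\liminf_\eps m_{r,\eps}(\lambda)\ge m_r(\lambda-\eta)$ for all
$r$ and $\eta>0$, which is the first claim. The proof of (iv) also bounds $n_\eps$ in terms of
$\kappa_K^\eps$. Under \eqref{eq:U}, the variables $n_\eps(Q_r,\lambda)$ are therefore bounded
in $L^2(\P)$ as $\eps\downarrow0$, and \eqref{eq:lim} gives
$\limsup_\eps m_{r,\eps}\le m_r\le\cN$. Hence
\[
\limsup_{\eps\downarrow0}\cN_\eps(\lambda)\le(1+\ell/r)^d\cN(\lambda+A\ell^{-2}).
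\]
Let $r\to\infty$ and then $\ell\to\infty$.

(c) By (iv), (v) and dominated convergence, $\lambda^{-d/2}m_r(\lambda)\to w_d$ for each $r$.
Use \eqref{eq:sandwich} with $\ell=1$ and let $r\to\infty$.

(d) Choose $x,r,R$ with $x+Q_{2r}\subset U\subset Q_R$, and put
$\pi(\lambda)=\P(\lambda_1(H^{\dir,U})\le\lambda)$. We use (i), (iii) and \eqref{eq:sandwich}
with $\ell=r$, and then H\"older's inequality. For $\lambda\le-Ar^{-2}$ and $q\in(1,\infty)$,
this gives
\[
R^{-d}\pi(\lambda)\le\cN(\lambda)\le r^{-d}\,\E\,n(U,\lambda+Ar^{-2})
\le r^{-d}\|n(U,0)\|_{L^q(\P)}\,\pi(\lambda+Ar^{-2})^{1-1/q}.
\]
The norm is finite by (iv). Take logarithms, divide by $|\lambda|^\alpha$, and let first
$\lambda\to-\infty$ and then $q\to\infty$.
\end{proof}

For part (e) we assume (II), fix a bounded Lipschitz domain $U$ and use the notation of
Section~\ref{sec:bdry}. We choose the good sequence for the countable family
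$\cU=\{U_L-z:L\in\N,\ z\in\Gamma\}$. For $O\in\cU$, let $\bar n_\eps(O,\lambda)$ count the
eigenvalues of $\cE_\eps$ on $\cV_O$, and put
$\bar n(O,\lambda)=\limsup_m\bar n_{\eps_m}(O,\lambda)$.

\begin{lemma}\label{lem:cell}
For every $\lambda$ we have $\sup_{O\in\cU}\E\,\bar n(O,\lambda)^2<\infty$.
\end{lemma}

\begin{proof}
Take $K=2B$ and $M=M_K$, and put
$\Xi=\kappa_K(1+\|\zeta T^O\|_{\beta-2})+\|h_M\|_{C^1(K)}$. We combine \eqref{eq:id} on
$O\cap K$, the splitting \eqref{eq:b}, Lemma~\ref{lem:bdry} and Young's inequality. For
$\eps=\eps_m$ with $m$ large and all $v\in\cV_O$, they give
\[
\cE_\eps(e^{W_M^\eps}v)\ge e^{-4}\|\nabla v\|^2-C\,\Xi\,\|v\|_{H^1}^{3/2}\|v\|^{1/2}
\ge\tfrac12e^{-4}\|\nabla v\|^2-C\,\Xi^4\|v\|^2 .
\]
So $\cE_\eps(e^{W_M^\eps}v)\le\lambda\|e^{W_M^\eps}v\|^2$ implies
$\|\nabla\tilde v\|^2\le C(\lambda_++\Xi^4)\|\tilde v\|^2$. Counting the eigenvalues of the
Neumann Laplacian on a cube of side $2+2\Lambda$, we get
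$\bar n(O,\lambda)\le C(\lambda_++\Xi^4)^{d/2}$, with $C$ deterministic and independent of $O$.
By Lemma~\ref{lem:mom}, it remains to prove that
\begin{equation}\label{eq:hump}
\sup_{O\in\cU}\E\|\zeta T^O\|_{\beta-2}^q<\infty\qquad\text{for every }q\in[1,\infty).
\end{equation}

We deduce this from \eqref{eq:growth} by a gliding hump argument. If \eqref{eq:hump} fails,
there are $O_1,O_2,\ldots\in\cU$ with $\E\|\zeta T^{O_k}\|_{\beta-2}^q\ge2^{kq}$, which satisfy
\eqref{eq:chart} in the same coordinate system, with functions $\gamma_k$. Truncate $\gamma_k$
at the levels $\pm(4-|x'|)_+$. This preserves \eqref{eq:chart} and the Lipschitz bound. The
terms of
\[
\gamma(x')=\sum_{k\ge1}2^{-k}\gamma_k(2^kx'-20e_1)
\]
then have disjoint supports in $\{|x'|\le12\}$. So $\gamma$ is Lipschitz with $|\gamma|\le2$,
and $D=\{x\in B(0,100):x_d>\gamma(x')\}$ is a bounded Lipschitz domain. By construction,
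$D_{2^k}-20e_1$ coincides with $O_k$ in $2B$. By translation invariance of $\P$, the variables
$\|\zeta T_\eps^{O_k}\|_{\beta-2}$ and $\|\zeta(\cdot-20e_1)T_\eps^{D_{2^k}}\|_{\beta-2}$ have the
same law, and hence so have their limits. Now \eqref{eq:growth}, applied to $D$, gives
$2^{kq}\le C2^{kq/4}$ for all $k$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:IDS}\,\textup{(e)}]
Fix $\ell\ge1$. Apply Lemma~\ref{lem:IMS} on $H^1(U_L)$ with the sine and the cosine of
$\vartheta(\dist(\cdot,U_L^c)/\ell)$. The sine maps $H^1(U_L)$ into $H_0^1(U_L)$. The cosine
maps it into the functions that vanish at distance more than $\ell$ from $\partial U_L$. On
this second space, apply the lemma again with $(\chi_z)_{z\in\Gamma}$. Only the points of
$I_L=\{z\in\Gamma:\dist(z,\partial U_L)\le\ell+1\}$ contribute, and $\#I_L\le C_\ell L^{d-1}$.
With $A'=A+Ad/s^2$ we obtain
\[
n_\eps(U_L,\lambda)\le n_\eps^\neu(U_L,\lambda)\le n_\eps(U_L,\lambda+A\ell^{-2})
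+\sum_{z\in I_L}\bar n_\eps(U_L-z,\lambda+A')\circ\tau_z .
\]
By \eqref{eq:lim} and right-continuity, almost surely
\[
n(U_L,\lambda)\le n^\neu(U_L,\lambda)\le n(U_L,\lambda+A\ell^{-2})+S_L,\qquad
S_L=\sum_{z\in I_L}\bar n(U_L-z,\lambda+A'+1)\circ\tau_z .
\]
Lemma~\ref{lem:cell} gives $\E(L^{-d}S_L)^2\le CL^{-2}$. This is summable over $L\in\N$, so
$L^{-d}S_L\to0$ almost surely. Apply \eqref{eq:as} and let $\ell\to\infty$ in $\N$.
\end{proof}

\appendix

\section{The uniform bound in Theorem~\ref{thm:IDS}(b) cannot be dropped}\label{sec:ex}

\begin{proposition}
There is a law $\P$ that satisfies Assumption~\ref{ass:base}, \textup{(I)} and \textup{(III)}
with $\delta=\frac34$, for every mollifier, and has the following property. For a suitable
mollifier, $\limsup_{\eps\downarrow0}\cN_\eps(\lambda)=\infty$ for all $\lambda$.
\end{proposition}

The potential is a sum of fast oscillations, each of which slows down on rare thin slabs.
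When the mollifier separates the two frequencies, $c_\eps$ is far too small on these slabs.
The cut-off $F$ hides this from $Y_N^\eps$.

\begin{proof}
The fields below depend only on $t=x_1$. We use $\|\cos(k\,\cdot)\|_{-1/4}\le Ck^{-1/4}$ for
$k\ge1$. We also use the standard product estimate
$\|fg\|_{-1/4,\sigma+\sigma'}\le C\|f\|_{3/4,\sigma}\|g\|_{-1/4,\sigma'}$; see
\cite[Section~2.8]{BCD} and, for the weights, \cite[Theorem~6.5]{Tr}.

\emph{Step 1: the potential.}
Choose $P_n\ge10\cdot2^{n^2}$, $n\ge1$, such that the numbers $1/P_n$ are linearly independent
over $\mathbb Q$, and put $A_n=2^nP_n$. Let $b\in C_c^\infty((-2,2);[0,1])$ equal $1$ on
$[-1,1]$. Let $b_n$ and $q_n$ be the $P_n$-periodizations of $b(2^nt)$ and $nb(2^{n-1}t)$, so
that $q_n=n$ on the support of $b_n$. Set
\[
a_{2n}=A_n\sin(\tfrac\pi2b_n),\qquad a_{2n+1}=A_n\cos(\tfrac\pi2b_n),\qquad
f_j=a_j\cos(k_jt)\quad(j\ge2).
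\]
The frequencies $k_{2n},k_{2n+1}\in2\pi P_n^{-1}\N$ are chosen inductively so large that
$k_{j+1}\ge2k_j$ and
\begin{equation}\label{eq:lac}
k_j^{-1/4}\|a_j\|_{C^1}\Big(\|a_j\|_{C^1}+\sum_{i<j}\|f_i\|_{C^1}\Big)\le2^{-j}.
\end{equation}
Now translate all the $P_n$-periodic functions just defined by $\theta_n$, where the
$\theta_n\in\R/P_n\Z$ are independent and uniform, and keep the same names. Put
$f=\sum f_j$, $q=\sum q_n$ and $\xi=-f'$.

By \eqref{eq:lac}, $\|f_j\|_{-1/4}\le C2^{-j}$, so $\xi$ is bounded in $\cC^{-5/4}$ and
$\xi_\eps\to\xi$ there. Translations act on $(\theta_n)$ as a linear flow with rationally
independent frequencies, which gives (III). Averaging $\xi$ over translations by $P_n\Z$
recovers $-(f_{2n}+f_{2n+1})'$, whose minimal period is $P_n$. So $\theta_n$, and with it $q$,
is a measurable function of $\xi$.

By the Borel--Cantelli lemma, the sum defining $q$ is locally finite. For $i\le2$,
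\[
\sup_t\langle t\rangle^{-\sigma}|q_n^{(i)}(t)|\le Cn4^n(1+\dist(\theta_n,P_n\Z))^{-\sigma}.
\]
The $L^p(\P)$ norm of the right side is at most $Cn4^nP_n^{-c}$, with $c=c(\sigma,p)>0$, which
is summable. So every weighted $C^2$ norm of $q$ has all moments. We take $X=\xi-q''$ and
$X^\eps=\xi_\eps-q''$, which satisfy the first requirements of (I).

\emph{Step 2: renormalization.}
Put $g_j=\rho_\eps*f_j$, $g=\sum g_j$ and $\mu_j=\int\rho(x)\cos(\eps k_jx_1)\dd x$. One
integration by parts in
\[
\int\rho(x)\big(a_j(t-\eps x_1)-a_j(t)\big)e^{-\mathrm i\eps k_jx_1}\dd x
\]
shows that $|g_j-\mu_jf_j|\le C\|a_j\|_{C^1}/k_j$, uniformly in $\eps$. Together with
$2\cos^2x=1+\cos2x$ and \eqref{eq:lac}, this shows that
\[
R_j^\eps=g_j^2-\tfrac12\mu_j^2a_j^2+2g_j\sum_{i<j}g_i
\quad\text{satisfies}\quad\|R_j^\eps\|_{-1/4}\le C2^{-j}.
\]
So $R^\eps=\sum R_j^\eps$ is bounded in $\cC^{-1/4}$, and converges there to a limit that does
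not depend on $\rho$. Let $c_\eps=\frac12\sum_nA_n^2\mu_{2n+1}^2$, which is finite by
\eqref{eq:lac}. Since $a_{2n}^2+a_{2n+1}^2=A_n^2$,
\[
g^2-c_\eps=R^\eps+D^\eps,\qquad D^\eps=\tfrac12\sum_n(\mu_{2n}^2-\mu_{2n+1}^2)\,a_{2n}^2 .
\]

\emph{Step 3: assumption \textup{(I)}.}
Let $\Pi_N$ be the multiplier with symbol $\check\chi(2^{-N}\cdot)$. Then
$W_N^\eps=G_N\xi_\eps+q-\Pi_Nq$, and $(W_N^\eps)'=g+w$ with $w=q'-\Pi_N(q'+g)$. Therefore
\[
Y_N^\eps=F(W_N^\eps)\big(R^\eps+2gw+w^2+w'\big)+F(W_N^\eps)D^\eps .
\]
The weighted $C^1$ norm of $w$ is at most $C4^N$ plus a multiple of the weighted $C^2$ norm of
$q$. So, by the product estimate, the first term converges in $\LL^{-1/4}$ to a limit that is
independent of $\rho$ and satisfies \eqref{eq:a} with $\mathfrak b=4$.

The integrals of $q$ over unit intervals are bounded by $C\sum n2^{-n}$. Hence
$W_N^\eps\ge q-C_N$, with $C_N$ deterministic and independent of $\eps$. As $F$ has compact
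support, $F(W_N^\eps)a_{2n}=0$ for all $n\ge n_0(N)$. So the second term involves a fixed
finite number of indices $n$, and it tends to zero uniformly. This proves (I).

\emph{Step 4: divergence of $\cN_\eps$.}
Choose $\rho$ such that $\int\rho(x)\cos(kx_1)\dd x$ is $1$ for $|k|\le1$ and $0$ for
$|k|\ge2$. For $\eps=1/k_{2n}$ we then have $D^\eps=\frac12a_{2n}^2$. Let $W$ be the primitive
of $g$ with $W(0)=0$. It is bounded in $C^{3/4}$ on compact sets, uniformly in $n$ and in the
shifts. Apply Lemma~\ref{lem:id} with
\[
V=\xi_\eps-c_\eps-D^\eps,\qquad y=-(1-\Delta)^{-1}(\varphi e^{2W}R^\eps),
\]
where $\varphi$ is a test function equal to $1$ on $Q_1$. By \eqref{eq:green1}, $y$ is bounded
in $C^1(Q_1)$, and so
\[
\cE_\eps(e^Wv)\le C\|v\|_{H^1}^2-\tfrac12\int a_{2n}^2e^{2W}v^2,\qquad v\in H_0^1(Q_1).
\]
For large $n$, with probability at least $1/(2P_n)$, the cube $Q_1$ contains a cube $Q$ of side
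$2^{-n}$ on which $a_{2n}=A_n$. On this event, for fixed $\lambda$ and large $n$, we have
$n_\eps(Q_1,\lambda)\ge n_\Delta(Q,cA_n^2)\ge cP_n^d$. By \eqref{eq:sandwich} for $\cN_\eps$,
it follows that $\cN_\eps(\lambda)\ge m_{1,\eps}(\lambda)\ge cP_n^{d-1}\to\infty$.
\end{proof}

\end{document}
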